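\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcounter{cl}[section]
\newtheorem{claim}[cl]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\Gi}{\Gamma^\infty}
\newcommand{\rest}{\restriction}

\begin{document}
\title[Conditional absoluteness above the universally Baire sets]{Conditional generic absoluteness above the universally Baire sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodin proved from large cardinals that $\mathsf{CH}$ makes every forceable $\Sigma^2_1$ statement true. We prove the corresponding theorem one type higher, with the collection $\Gi$ of universally Baire sets in the role of the reals. Assume that $\kappa$ is extendible and that there is a proper class of supercompact cardinals. Once $2^{2^\kappa}$ has been made countable, the hypothesis $|\Gi|=\aleph_1$ makes every forceable $\Sigma_1$ statement about $\Gi$ true.

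The proof adapts the method by which M\"uller and Sargsyan enlarge hulls to catch universally Baire sets. With it we show that the full stationary tower, as well as the countable one, computes $\Gi$ correctly at every Woodin cardinal $\delta$ such that $\kappa$ is extendible in $V_\delta$.
\end{abstract}
\maketitle

\section{Introduction}

How much of the theory of the universe can a single hypothesis on cardinalities protect from forcing? Two theorems of Woodin motivate our approach to this question. Throughout, generic extensions are set generic, and $\Gi$ denotes the collection of universally Baire sets of reals \cite{FMW92}.

\begin{theorem}[Woodin, see \cite{La04}]\label{thm:s21}
Assume that there is a proper class of measurable Woodin cardinals. A $\Sigma^2_1$ sentence which holds in some generic extension holds in every generic extension satisfying $\mathsf{CH}$.
\end{theorem}

\begin{theorem}[Woodin's Sealing Theorem, see \cite{La04,MuSa}]\label{thm:sealing}
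Assume that $\kappa$ is supercompact and that there is a proper class of Woodin cardinals. After $2^{2^\kappa}$ is made countable, further forcing does not change the theory of $L(\Gi,\bR)$, and every set of reals of this model is universally Baire.
\end{theorem}

The first theorem allows one quantifier over arbitrary subsets of $\bR$, but it does not see $\Gi$. The second allows any number of quantifiers over $\Gi$, but none over arbitrary subsets of $\bR$ or of $\Gi$.

The problem of extending Theorem \ref{thm:s21} is the subject of \cite{Wo02}. Its best known form asks for a second quantifier over arbitrary sets of reals. For this $\mathsf{CH}$ is not enough \cite{AbSh93}, although a maximal $\Sigma^2_2$ theory can be forced \cite{KLZ10}. We consider the form in which the type of the quantifier is raised.

\begin{description}
\item[(Q1)] Is there a conditional absoluteness theorem for statements which assert the existence of an arbitrary subset of $\Gi$? If so, what takes the place of $\mathsf{CH}$?
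\item[(Q2)] Does the generic ultrapower by a stationary tower have the same universally Baire sets as the generic extension containing it?
\end{description}

\subsection{Main results}

The following theorem answers (Q1). It is proved in Section \ref{sec:main}. In each generic extension, $\Gi$ and $\bR$ are computed in that extension, and a universally Baire parameter stands for its canonical interpretation.

\begin{theorem}\label{thm:main}
Suppose that $\kappa$ is extendible and that there is a proper class of supercompact cardinals. Let $V[g]$ be a generic extension in which $(2^{2^\kappa})^V$ is countable, let $A$ be universally Baire in $V[g]$, and let $\varphi$ be a $\Sigma_1$ formula. If $\varphi(\Gi,\bR,A)$ holds in some generic extension of $V[g]$, then it holds in every generic extension of $V[g]$ which satisfies $|\Gi|=\aleph_1$.
\end{theorem}

The theorem covers all statements
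\[ \exists X\subseteq \Gi\cup\bR\quad (\Gi\cup\bR,\in,X)\models\psi[A], \]
where $\psi$ is first order in the language of arithmetic expanded by $\in$ and $X$. Among these are the $\Sigma^2_1$ statements, and the $\Sigma^2_2$ statements whose universal set quantifier is restricted to universally Baire sets.

The condition $|\Gi|=\aleph_1$ cannot be weakened. It is itself $\Sigma_1$ in $\Gi$, and it is forced by $\Col(\omega_1,\Gi)$, which changes neither $\bR$ nor $\Gi$. So in generic extensions of $V[g]$ it is \emph{equivalent} to the truth of all forceable statements of this form.

The main step is an answer to (Q2), proved in Section \ref{sec:tower}. We write $\bP_{<\delta}$ and $\bQ_{<\delta}$ for the full and the countable stationary tower. Call $\delta$ \emph{good for $\kappa$} if $\delta>\kappa$ is Woodin and $V_\delta\models$ ``$\kappa$ is extendible''. If $\kappa$ is extendible, then every Woodin cardinal $\delta>\kappa$ with $V_\delta\prec_{\Sigma_2}V$ is good for $\kappa$. This includes the supercompact cardinals above $\kappa$, and the Woodin limits of strong cardinals above $\kappa$.

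\begin{theorem}\label{thm:tower}
Suppose that $\kappa$ is extendible and $\delta$ is good for $\kappa$. Let $U$ be a ${<}\delta$-generic extension of $V$ in which $V_{\kappa+1}$ is countable. If $G$ is $U$-generic for $\bP_{<\delta}$ or for $\bQ_{<\delta}$, then
\[ j_G\big((\Gi)^U\big)=(\Gi)^{U[G]}. \]
\end{theorem}

\subsection{Tower Sealing and earlier work}

The equality in Theorem \ref{thm:tower} is the main clause of Woodin's $\mathsf{Tower\ Sealing}$. Sargsyan and Trang formulate it for both towers in \cite{SaTr24} and for the countable tower in \cite{SaTr25}. The latter paper withdraws the consistency proof of the former, and shows that the equality fails in general in extensions of hod mice satisfying the conclusion of Theorem \ref{thm:sealing}.

The positive results are due to Woodin, and the accounts of them differ. In \cite{SaTr25} he is credited with the consistency of the countable tower version from a supercompact cardinal, with a reference to \cite{La04}. In \cite{MuSa} he is credited with a strong form of it at supercompact cardinals above a collapsed extendible cardinal. We therefore claim no priority for the countable tower case. What we add is the full tower, which is essential in the proof of Theorem \ref{thm:main}, and Theorem \ref{thm:main} itself.

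Our key idea is taken from M\"uller and Sargsyan \cite[Section 4]{MuSa}. If $j$ has critical point $\kappa$ and $V_{\kappa+1}$ is countable, then one can add elements of $\rng(j)$ to a suitable countable hull, so as to catch any universally Baire set, without adding anything of rank below $j(\kappa)$. They use this to realize $\Gi$ in a derived model. We use it to build conditions in the stationary tower (Lemma \ref{lem:capture}), and then run a tower over their derived model representation. The construction of a tower generic along a club, and the final pullback through the full tower, follow Woodin's proof of Theorem \ref{thm:s21}.

\subsection{What remains open}

We know of no earlier answer to (Q1), but we have not seen it posed in print in this form. Our results fall short of the two stated problems closest to it. We do not prove conditional $\Sigma^2_2$ absoluteness \cite{Wo02}, and we do not decide whether $\mathsf{Tower\ Sealing}$ is consistent relative to a Woodin limit of Woodin cardinals \cite{SaTr25}. We also leave the following open.

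\begin{question}
Does Theorem \ref{thm:tower} hold when $\delta$ is the least Woodin cardinal above $\kappa$? Can ``extendible'' be replaced by ``supercompact'' in Theorem \ref{thm:main}?
\end{question}

\section{Preliminaries, notation and conventions}\label{sec:prelim}

A cardinal $\kappa$ is \emph{extendible} if for every $\chi>\kappa$ there is an elementary $j\colon V_\chi\to V_{\chi'}$ with critical point $\kappa$ and $j(\kappa)>\chi$. Both $\kappa$ and $j(\kappa)$ are Woodin. So every universe considered below has a proper class of Woodin cardinals, and so does $V_\delta$ when $\delta$ is good for $\kappa$.

A ${<}\lambda$-generic extension is an extension by a poset of size less than $\lambda$. A set is ${<}\lambda$-universally Baire if it is the projection of a tree which has a complementing tree valid in all such extensions.

\subsection{Stationary towers}

A set $a$ is \emph{stationary} if every function $(\cup a)^{<\omega}\to\cup a$ has a closure point in $a$. Equivalently, the same holds for every countable family of finitary partial functions on $\cup a$. The conditions of $\bP_{<\delta}$ are the stationary sets in $V_\delta$, and $b\leq a$ means that $\cup a\subseteq\cup b$ and $X\cap \cup a\in a$ for all $X\in b$. The conditions of $\bQ_{<\delta}$ are those consisting of countable sets.

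Let $\delta$ be Woodin and $G$ be generic for one of the towers. We use the following facts from \cite[Chapter 2]{La04}.

\begin{enumerate}
\item[(T1)] There is an elementary $j_G\colon V\to M\subseteq V[G]$ with $M$ closed under $\omega$-sequences in $V[G]$. If $a\in G$, then $j_G[\cup a]\in j_G(a)$. Every element of $M$ has the form $j_G(F)(j_G[\cup a])$, where $a\in G$ and $F$ is a function on $a$.
\item[(T2)] For $\bP_{<\delta}$, the cardinal $\delta$ remains inaccessible and $V_\delta^{V[G]}=V_\delta^M$. If $\wp_{\omega_1}(Z)\in G$, then $Z$ is countable in $V[G]$.
\item[(T3)] For $\bQ_{<\delta}$, we have $\delta=\omega_1^{V[G]}$. If $\delta$ is a limit of Woodin cardinals, then every real of $V[G]$ lies in a ${<}\delta$-generic extension of $V$.
\item[(T4)] If $\gamma<\delta$ is Woodin, then some $a_\gamma\in\bQ_{<\delta}$ is compatible with every member of $\bQ_{<\gamma}$ and forces that $\dot G\cap\bQ_{<\gamma}$ is $V$-generic.
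\end{enumerate}

\subsection{Schemes}

It is convenient to replace sets of measures by the trees they produce.

\begin{definition}
A \emph{$\lambda$-scheme} is a triple $(I,T,S)$, where $T$ and $S$ are trees on $I\times\omega\times\mathrm{Ord}$ whose projections are complementary subsets of $I^\omega\times\omega^\omega$ in every ${<}\lambda$-generic extension. For $e\in I^\omega$ in such an extension, we put
\[ A_e=\{x : (e,x)\in p[T]\}. \]
\end{definition}

The set $A_e$ is ${<}\lambda$-universally Baire in that extension. Whether a triple is a $\lambda$-scheme is computed correctly by any $V_\chi\models\mathsf{ZFC}$ which contains the triple and $\lambda$.

\begin{lemma}\label{lem:exist}
Assume that there is a proper class of Woodin cardinals. Let $\bP$ be a poset and $\lambda>|\bP|$. There is a $\lambda$-scheme $(I,T,S)$ such that in every extension by $\bP$, every universally Baire set is $A_e$ for some $e\in I^\omega$.
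\end{lemma}

\begin{proof}
Let $\theta=2^{2^{|\bP|+\aleph_0}}$ and let $\nu>\theta,\lambda$ be Woodin. By the theorems of Martin, Steel and Woodin (see \cite{St09}), each universally Baire set of the extension is given by a $\nu^+$-complete homogeneity system. The measures of such a system are generated by measures of $V$. By counting names, we find a set $I\in V$ of at most $\theta$ many $\nu^+$-complete measures which supplies a system for each of these sets.

We now use the flipping lemma of Martin and Steel, in the form given in \cite[Section 2]{MuSa}. It provides a Lipschitz map $f$ from towers on $I$ to towers of $\lambda$-complete measures with the following property. In every ${<}\lambda$-generic extension, a tower is well-founded if and only if its image under $f$ is ill-founded.

Read $e\in I^\omega$ as a function $\omega^{<\omega}\to I$. Let $S$ search for a witness that $(e(x\rest n):n<\omega)$ is not a tower or is ill-founded. Let $T$ check that it is a tower and search for a witness that its image under $f$ is ill-founded. Here witnesses to ill-foundedness are descending sequences of ordinals, as in the Martin--Solovay tree.
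\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(I,T,S)$ be a $\lambda$-scheme. Work in a ${<}\lambda$-generic extension. Suppose that $\pi$ is a function which fixes the integers and, acting coordinatewise, maps $T$ into a tree $T'$ and $S$ into a tree $S'$. If $p[T']\cap p[S']=\emptyset$ holds in some transitive model of $\mathsf{ZFC}$ containing $T'$ and $S'$, then for all $e\in I^\omega$,
\[ A_e=\{x:(\pi\circ e,x)\in p[T']\}. \]
\end{lemma}

\begin{proof}
The projections of $T'$ and $S'$ remain disjoint, by the absoluteness of well-foundedness. If $x\in A_e$, then $(\pi\circ e,x)\in p[T']$. Otherwise $(e,x)\in p[S]$, and so $(\pi\circ e,x)\in p[S']$.
\end{proof}

The same argument shows that $j_G$ sends each universally Baire set to its canonical interpretation.

\begin{lemma}\label{lem:upgrade}
Let $\kappa$ be extendible and let $(I,T,S)$ be a $\lambda$-scheme with $\lambda>\kappa$. For every $\lambda'$ there is a $\lambda'$-scheme $(I,T',S')$ which defines the same sets $A_e$ in all ${<}\lambda$-generic extensions.
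\end{lemma}

\begin{proof}
Take a large $\chi>\lambda,\lambda'$ with $V_\chi\models\mathsf{ZFC}$, and take $i\colon V_\chi\to V_{\chi'}$ with critical point $\kappa$ and $i(\kappa)>\chi$. Then $i(I,T,S)$ is an $i(\lambda)$-scheme, and $i(\lambda)>\lambda'$. Put
\[ T'=\{(s,t,u):(i\circ s,t,u)\in i(T)\}, \]
where $s$ ranges over $I^{<\omega}$. Define $S'$ in the same way and apply Lemma \ref{lem:transfer}.
\end{proof}

\section{Catching universally Baire sets on stationary sets}

Suppose that $a$ is stationary, $F\colon a\to\Gi$, and $\mathcal S=(J,T,S)$ is a scheme. Let $b(a,F,\mathcal S)$ be the set of all $X\subseteq(\cup a)\cup J$ such that
\begin{enumerate}
\item $X\cap\cup a\in a$,
\item $|X|\leq|X\cap\cup a|+\aleph_0$, and
\item $F(X\cap\cup a)=A_e$ for some $e\in(X\cap J)^\omega$.
\end{enumerate}
By (2), if $a$ consists of countable sets then so does $b(a,F,\mathcal S)$. The next lemma is our version of the UB-Capturing Principle of \cite{MuSa}.

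\begin{lemma}\label{lem:capture}
Suppose that $\kappa$ is extendible and $\delta$ is good for $\kappa$. Let $k\subseteq\bP\in V_\delta$ be generic, with $V_{\kappa+1}$ countable in $V[k]$. In $V[k]$, let $a\in V_\delta[k]$ be stationary and let $F\colon a\to\Gi$. Then for every $\lambda$ there is a $\lambda$-scheme $\mathcal S=(J,T,S)\in V$ such that $J\in V_\delta$ and $b(a,F,\mathcal S)$ is stationary in $\wp((\cup a)\cup J)$.
\end{lemma}

\begin{proof}
Fix names $\dot a,\dot F\in V_\delta$ and a cardinal $\lambda_0<\delta$ above $\kappa$ and $|\bP|$. The universally Baire sets of $V[k]$ are universally Baire in $V_\delta[k]$. So Lemma \ref{lem:exist}, applied in $V_\delta$, gives a $\lambda_0$-scheme $\mathcal S_0\in V_\delta$, with index set $I$, which represents all of them.

Choose an inaccessible $\chi<\delta$ such that $\bP,\dot a,\dot F,\lambda_0,\mathcal S_0\in V_\chi$. Since $\delta$ is good, there is $j\colon V_\chi\to V_{\chi'}$ with $\chi'<\delta$, critical point $\kappa$, and $j(\kappa)>\chi$. Put $J=j(I)$ and $b=b(a,F,j(\mathcal S_0))$. By Lemma \ref{lem:upgrade} it is enough to show that $b$ is stationary. Suppose that some $p\in k$ forces that it is not, and put
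\[ u_0=(\bP,p,\dot a,\dot F)\in V_{j(\kappa)}. \]

Work in $V_\chi$. For each quadruple $u=(\bP',p',\dot a',\dot F')\in V_\kappa$, choose, if possible, a $\bP'$-name $f(u)$ which $p'$ forces to be a function witnessing that $b(\dot a',\dot F',\mathcal S_0)$ is nonstationary. By elementarity, $j(f)(u_0)$ names a function
\[ H\colon((\cup a)\cup J)^{<\omega}\to(\cup a)\cup J \]
under which no member of $b$ is closed.

Consider the terms $t(y,w)$ built from two finite tuples of variables by repeatedly applying $H$. For such a term and $w\in I^{<\omega}$, let $H_{t,w}$ be the partial function which sends a tuple $y$ from $\cup a$ to $t(y,j(w))$ whenever this value belongs to $\cup a$.

\begin{claim}
In $V[k]$ there are only countably many functions $H_{t,w}$.
\end{claim}

\begin{proof}
Fix $t$ and $w$. For each $u=(\bP',p',\dot a',\dot F')\in V_\kappa$ for which $f(u)$ is defined, consider the partial function on $\cup\dot a'$ given by $y\mapsto t(y,w)$, where $t$ is evaluated using $f(u)$ and only values in $\cup\dot a'$ are kept. Since $\kappa$ is inaccessible, this function has a name $f_{t,w}(u)\in V_\kappa$.

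Thus $f_{t,w}\in V_{\kappa+1}$. By elementarity, $j(f_{t,w})(u_0)$ is a name for $H_{t,w}$. The claim follows because $V_{\kappa+1}$ is countable in $V[k]$.
\end{proof}

As $a$ is stationary, there is $Y\in a$ closed under all the functions $H_{t,w}$. We now choose $e\in I^\omega$ with $A_e=F(Y)$, and let $X$ be the closure of $Y\cup j[\rng(e)]$ under $H$.

Every member of $X$ has the form $t(y,j(w))$ with $y\in Y^{<\omega}$ and $w\in I^{<\omega}$. If it lies in $\cup a$, then it equals $H_{t,w}(y)$ and so belongs to $Y$. Hence $X\cap\cup a=Y$, and clearly $|X|\leq|Y|+\aleph_0$. Finally, $j\circ e\in(X\cap J)^\omega$. By Lemma \ref{lem:transfer}, the set which $j(\mathcal S_0)$ assigns to $j\circ e$ is $A_e=F(Y)$. So $X$ is a member of $b$ closed under $H$, a contradiction.
\end{proof}

\section{A proof of Theorem \ref{thm:tower}}\label{sec:tower}

Let $j_G\colon U\to M$ be the generic embedding. By (T1), $M$ and $U[G]$ have the same reals. The collection of ${<}\lambda$-universally Baire sets decreases as $\lambda$ grows. So we can fix $\lambda>\delta$ such that all ${<}\lambda$-universally Baire sets are universally Baire, both in $U$ and in every extension of $U$ by either tower at $\delta$.

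First let $B\in j_G(\Gi)$. Write $B=j_G(F)(j_G[\cup a])$, where $a\in G$ and $F\colon a\to\Gi$. For each $a'\leq a$, apply Lemma \ref{lem:capture} to $a'$ and the function $F'(Y)=F(Y\cap\cup a)$. This gives a $\lambda$-scheme $\mathcal S=(J,T,S)$ such that $b=b(a',F',\mathcal S)$ is a condition below $a'$ in the tower under consideration. By genericity, some such $b$ belongs to $G$.

Then $j_G[\cup b]\in j_G(b)$. The intersection of $j_G[\cup b]$ with $j_G(\cup a)$ is $j_G[\cup a]$, and its intersection with $j_G(J)$ is $j_G[J]$. Therefore there is $e\in J^\omega\cap U[G]$ such that
\[ B=\{x:(j_G\circ e,x)\in p[j_G(T)]\}. \]
By Lemma \ref{lem:transfer}, $B=A_e$ in $U[G]$. So $B$ is ${<}\lambda$-universally Baire, and hence universally Baire, in $U[G]$. For later use we record what has been shown.

\begin{enumerate}
\item[$(*)$] Every member of $j_G(\Gi)$ has the form $A_e$, for a $\lambda$-scheme in $V$ whose index set belongs to $V_\delta$.
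\end{enumerate}

The other inclusion is the usual flipping argument. Apply Lemma \ref{lem:exist} in $U$ to the tower, obtaining a $\lambda$-scheme $(I,T,S)$. If $B$ is universally Baire in $U[G]$, then $B=A_e$ for some $e\in I^\omega$. We have $j_G\circ e\in M$ by (T1). By Lemma \ref{lem:transfer}, $B$ is the set which the scheme $j_G(I,T,S)$ assigns to $j_G\circ e$. So $B\in M$, and $B$ is ${<}j_G(\lambda)$-universally Baire there. By elementarity and the choice of $\lambda$, we get $B\in j_G(\Gi)$. \qed

\section{Towers over a derived model representation}

Let $\eta$ be an inaccessible limit of Woodin cardinals in a transitive model $M$. Let $\bR^*$ be a set of reals, closed under joins, each of which lies in a ${<}\eta$-generic extension of $M$. We write $\Hom^*(M,\bR^*)$ for the collection of all sets $p[T]\cap\bR^*$ such that, for some $x\in\bR^*$, the tree $T$ belongs to $M[x]$ and has a ${<}\eta$-absolute complement there. When $\bR^*$ is the set of reals of a symmetric collapse of $\eta$, this is the usual $\Hom^*$.

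We quote the $\omega_1$-version of the derived model representation in \cite[Section 6]{MuSa}, applied to the hull constructed in \cite[Section 4]{MuSa}. We write $U_\alpha$ for $V_\alpha^U$.

\begin{theorem}[M\"uller--Sargsyan]\label{thm:ms}
Suppose that in $U$, the cardinal $\eta$ is supercompact and there is a proper class of Woodin cardinals. Let $U'$ be a generic extension of $U$ in which $(2^{2^\eta})^U$ is countable, and let $K\subseteq\Col(\omega_1,\Gi)$ be $U'$-generic. Then there are an inaccessible cardinal $\chi>\eta$ of $U$, a supercompactness embedding $i\colon U\to\bar U$ with critical point $\eta$, and in $U'[K]$ a commuting system
\[ (M_\alpha,\sigma_{\alpha,\beta}:\alpha\leq\beta\leq\omega_1) \]
of transitive models and elementary embeddings with the following properties. Put $\eta_\alpha=\sigma_{0,\alpha}(\eta)$ and $M=M_{\omega_1}$.
\begin{enumerate}
\item $M_0$ is the transitive collapse of an elementary substructure of $U_\chi$ which includes $U_{\eta+1}$. For $\alpha<\omega_1$, $M_\alpha$ is countable in $U'$. Direct limits are taken at limit stages, and $\eta_{\omega_1}=\omega_1$.
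\item For $\alpha<\beta$, the critical point of $\sigma_{\alpha,\beta}$ is $\eta_\alpha$, and $M_\alpha$ and $M_\beta$ have the same $V_{\eta_\alpha+1}$.
\item Each real of $U'$ lies in a ${<}\eta_\alpha$-generic extension of $M_\alpha$ for some $\alpha<\omega_1$.
\item $\Hom^*(M,\bR^{U'})=(\Gi)^{U'}$.
\item There is an elementary $\sigma\colon M\to i(U_\chi)$ such that $\sigma\circ\sigma_{0,\omega_1}$ agrees with $i$ on $U_{\eta+1}$.
\end{enumerate}
\end{theorem}

In \cite{MuSa} the reals of $U'$ are added to $M$ by a Levy collapse. We need to add them by a tower, after an arbitrary small forcing.

\begin{lemma}\label{lem:generic}
In the situation of Theorem \ref{thm:ms}, let $\bP\in U_\eta$ be a poset. In $U'[K]$ there is an $M$-generic $h*G\subseteq\bP*\dot\bQ_{<\eta_{\omega_1}}$ such that $\bR^{M[h*G]}=\bR^{U'}$.
\end{lemma}

\begin{proof}
Choose an $M_0$-generic $h\subseteq\bP$ in $U'$. By (2), $h$ is generic over every $M_\alpha$, and the maps $\sigma_{\alpha,\beta}$ lift to the models $M_\alpha[h]$. Put $N=M[h]$. Each $\eta_\alpha$ is Woodin in $N$. Let $\bQ_\alpha$ be $\bQ_{<\eta_\alpha}$ as computed in $N$, or equivalently in $M_\alpha[h]$.

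The model $U'[K]$ satisfies $\mathsf{CH}$ and has the same reals as $U'$. Working there, we build an increasing chain of $N$-generic filters $G_\alpha\subseteq\bQ_\alpha$, indexed by a club of $\alpha<\omega_1$. We start with any $N$-generic $G_0\subseteq\bQ_0$ and absorb one real at each successor step.

\emph{Successor steps.} Let $G_\alpha$ and a real $x$ be given. Apply (3) to a real coding $(h,G_\alpha,x)$. By the intermediate model theorem, there are $\beta>\alpha$, $\nu<\eta_\beta$, and an $N[G_\alpha]$-generic $y\subseteq\Col(\omega,\nu)$ in $U'$ such that $x\in N[G_\alpha][y]$.

By (T4), $\bQ_\alpha$ embeds completely into the Boolean completion of $\bQ_\beta$ below $a_{\eta_\alpha}$. The quotient by $G_\alpha$ makes $\eta_\beta$ into $\omega_1$, so it adds an $N[G_\alpha]$-generic filter for $\Col(\omega,\nu)$. Hence $\Col(\omega,\nu)$, below some condition, embeds completely into the completion of a cone of the quotient. After a finite change, $y$ contains that condition. Only countably many dense sets are involved, so we can extend $G_\alpha*y$ to an $N$-generic $G_\beta\subseteq\bQ_\beta$ with $G_\alpha\subseteq G_\beta$ and $x\in N[G_\beta]$.

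\emph{Limit steps.} Let $\beta\leq\omega_1$ be a limit of earlier indices, and let $G_\beta$ be the union of the earlier filters. It is a filter on $\bQ_\beta$. Suppose that $D\in N$ is dense in $\bQ_\beta$. By (2), $D\in M_\beta[h]$. So $D=\sigma_{\alpha,\beta}(\bar D)$ for an earlier index $\alpha$ and a dense $\bar D\subseteq\bQ_\alpha$. Since $\sigma_{\alpha,\beta}$ fixes $\bQ_\alpha$ pointwise, $\bar D\subseteq D$. As $G_\alpha$ meets $\bar D$, the filter $G_\beta$ meets $D$.

Let $G=G_{\omega_1}$. Every real of $U'$ belongs to $N[G]$ by construction. The converse holds because $N[G]\subseteq U'[K]$.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:main}

We abbreviate $\varphi(\Gi,\bR,A)$ by $\Phi$. Let $U$ be a generic extension of $V[g]$, by a poset $\mathbb S$, which satisfies $|\Gi|=\aleph_1$.

We first check that $\Phi$ can be forced over $U$. Let $U_0$ be a generic extension of $V[g]$ satisfying $\Phi$. Force over $U_0$ with the countable tower at a supercompact cardinal large enough that $\wp(\mathbb S)^{V[g]}$ becomes countable. By Theorem \ref{thm:tower}, elementarity, and the upward absoluteness of $\Sigma_1$ formulas, $\Phi$ holds in the resulting model $U_1$. For each $s\in\mathbb S$, the model $U_1$ contains a $V[g]$-generic filter through $s$, and it is a generic extension of the model which that filter generates. So no $s$ forces that $\Phi$ is unforceable.

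Fix, then, a poset $\bP\in U$ which forces $\Phi$. Choose supercompact cardinals $\eta<\delta$ of $V$ such that $U$ is a ${<}\eta$-generic extension of $V$ and $\bP\in U_\eta$. Both are good for $\kappa$, and both remain supercompact in $U$. From now on $A$ denotes the interpretation of the parameter in $U$. Fix ${<}\eta$-absolutely complementing trees $T,S\in U_{\eta+1}$ with $p[T]=A$.

\begin{claim}\label{cl:one}
Over $U$, the poset $\bP*\dot\bQ_{<\eta}$ forces $\varphi(\Hom^*(U,\bR),\bR,p[T])$.
\end{claim}

\begin{proof}
Let $h*G$ be generic, and let $j_G$ be the tower embedding of $U[h]$. By (T3), each real of $U[h*G]$ lies in a ${<}\eta$-generic extension of $U$. Hence $p[T]$ is the canonical interpretation of $A$ in $U[h*G]$, which is also the image under $j_G$ of its interpretation in $U[h]$. Since $\Phi$ holds in $U[h]$, it is enough to show that
\[ j_G(\Gi)=\Hom^*(U,\bR^{U[h*G]}). \]

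Let $B\in j_G(\Gi)$. By $(*)$, $B=A_e$ for a scheme in $V$ which is valid beyond $\eta$ and has index set in $V_\eta$. As $\eta=\omega_1^{U[h*G]}$, the sequence $e$ belongs to $U[x]$ for some real $x$. Fixing the first coordinate of the trees of the scheme to be $e$ shows that $B\in\Hom^*$.

Conversely, for each real $x$, the cardinal $\eta$ is supercompact in $U[x]$. So the ${<}\eta$-universally Baire sets of $U[x]$ are universally Baire. Their canonical interpretations in $U[h*G]$ are exactly the members of $\Hom^*$ arising from $x$, and they are universally Baire in $U[h*G]$. By Theorem \ref{thm:tower} they belong to $j_G(\Gi)$.
\end{proof}

\begin{claim}\label{cl:two}
Let $U'$ be a generic extension of $U$ in which $(2^{2^\eta})^U$ is countable and $|\Gi|=\aleph_1$. Then $\Phi$ holds in $U'$.
\end{claim}

\begin{proof}
Apply Theorem \ref{thm:ms}, and put $(T',S')=\sigma_{0,\omega_1}(T,S)$. By the L\"owenheim--Skolem theorem, a witness to $\varphi$ in Claim \ref{cl:one} can be taken of rank less than $\chi$. So the statement of that claim holds in $U_\chi$. It therefore holds in $M$, with $\omega_1$ and $T'$ in place of $\eta$ and $T$. Let $h*G$ be given by Lemma \ref{lem:generic}. By clause (4) of Theorem \ref{thm:ms},
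\[ M[h*G]\models\varphi\big((\Gi)^{U'},\bR^{U'},p[T']\big). \]

We next identify $p[T']$. Choose trees $T^*,S^*\in U$ for $A$ and its complement which remain complementary in $U'$. In $\bar U$, the projections of $i(T)$ and $i(S^*)$ are $A$ and its complement, so they are disjoint in every outer model. The map $\sigma$ embeds $T'$ into $i(T)$, and $i$ embeds $S^*$ into $i(S^*)$. Hence $p[T']\cap p[S^*]=\emptyset$. In the same way $p[S']\cap p[T^*]=\emptyset$. By clauses (2) and (3), $T'$ and $S'$ are complementary on the reals of $U'$. It follows that $p[T']=p[T^*]$, which is the interpretation of $A$ in $U'$.

Thus $U'[K]$ satisfies $\varphi$ with the three parameters computed in $U'$. These parameters belong to $H_{\omega_2}^{U'}$, because $|\Gi|=\aleph_1$ in $U'$. For a countably closed poset, any $\aleph_1$ dense sets are met by a filter. So countably closed forcing does not change the truth of $\Sigma_1$ statements with parameters in $H_{\omega_2}$, and $\Phi$ holds in $U'$.
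\end{proof}

It remains to remove the collapse of $\eta$, and this is where the full tower is needed. Let $G\subseteq\bP_{<\delta}$ be $U$-generic and make $(2^{2^\eta})^U$ countable, and let $j_G\colon U\to N$ be the generic embedding. By Theorem \ref{thm:tower},
\[ j_G(\Gi)=(\Gi)^{U[G]}. \]
This set has size $\aleph_1$ in $N$, and hence in $U[G]$. By Claim \ref{cl:two}, $\Phi$ holds in $U[G]$. A witness can be found in $H_{\omega_2}^{U[G]}$, and by (T2) it belongs to $N$. Therefore
\[ N\models\varphi\big(j_G(\Gi),j_G(\bR),j_G(A)\big). \]
By elementarity, $\Phi$ holds in $U$. \qed

\end{document}
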